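\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\def\triv{{\rm triv}}
\def\Gr{{\rm Gr}}
\def\IC{{\rm IC}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\fa{{\mathfrak a}}
\def\fk{{\mathfrak k}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fsl{{\mathfrak{sl}}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\bH{{\mathbf H}}
\def\sA{{\mathscr A}}
\def\sD{{\mathscr D}}
\def\sE{{\mathscr E}}
\def\sI{{\mathscr I}}
\def\sW{{\mathscr W}}
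\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}

\title[Harish-Chandra's theorem for pairs of $K$-types]
{Harish-Chandra's basic theorem for pairs of single-petaled $K$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oda's exact sequence uses a degenerate affine Hecke algebra to describe the invariant differential operators between two vector bundles on $G/K$, one trivial and the other single-petaled. We allow both to be single-petaled. For every complex semisimple group and every such pair we determine the image of the Harish-Chandra homomorphism. It is defined by Weyl group equivariance and by explicit conditions of rank two. For split groups we prove surjectivity for all single-petaled $K$-types that occur in small representations, and show that it can fail for other pairs.
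\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Fix a real semisimple Lie algebra $\g$, a Cartan involution $\theta$, and Cartan and Iwasawa decompositions $\g=\fk\oplus\fp=\fn\oplus\fa\oplus\fk$. A subscript $\CC$ means complexification. As in \cite{Od1}, $G$ is a group lying between the adjoint group of $\g$ and the stabilizer $G_\theta$ of $\g$ in the adjoint group of $\g_\CC$. Write $K=G^\theta$, $M=Z_K(\fa)$ and $W=N_K(\fa)/M$. The restricted roots, the simple roots and the half sum of the positive roots with multiplicities are $\Sigma$, $\Pi$ and $\rho$. The degenerate affine Hecke algebra $\bH=S(\fa_\CC)\otimes\CC[W]$ has the cross relations
\[
s_\alpha\xi=s_\alpha(\xi)s_\alpha-(\dim\g_\alpha+2\dim\g_{2\alpha})\,\alpha(\xi)
\qquad(\alpha\in\Pi,\ \xi\in\fa_\CC),
\]
and its center is $\sA=S(\fa_\CC)^W$.

To a finite-dimensional $K$-module $F$ we attach the modules
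\[
P(F)=U(\g_\CC)\otimes_{U(\fk_\CC)}F,\qquad
\bH(F)=\bH\otimes_{\CC[W]}F^M\simeq S(\fa_\CC)\otimes F^M .
\]
Let $p_F:F\to F^M$ be the $M$-invariant projection. We have $P(F)=\fn_\CC P(F)\oplus(S(\fa_\CC)\otimes F)$. Define $\gamma_F:P(F)\to\bH(F)$ to be zero on the first summand and $f(\lambda)\otimes v\mapsto f(\lambda+\rho)\otimes p_Fv$ on the second. For another $K$-module $E$ the {\it Harish-Chandra homomorphism\/} is
\[
\Gamma=\Gamma_{E,F}:\ \sD(E,F):=\Hom_K(E,P(F))\longrightarrow\Hom_\CC(E^M,\bH(F)),
\qquad \Psi\longmapsto\gamma_F\circ\Psi|_{E^M}.
\]
Its source is the space of invariant differential operators from $G\times_KF^*$ to $G\times_KE^*$. It is also the space of $(\g_\CC,K)$-maps $P(E)\to P(F)$, so that its elements can be composed. We view an element $\psi$ of the target as a polynomial map $\lambda\mapsto\psi(\lambda)$ from $\fa_\CC^*$ to $\Hom(E^M,F^M)$.

For an indivisible root $\alpha$ put $Z_\alpha=\sqrt{-1}\,(X_\alpha+\theta X_\alpha)$, where $X_\alpha\in\g_\alpha$ is normalized by $[X_\alpha,\theta X_\alpha]=-\frac14\alpha^\vee$. A $K$-type $E$ is {\it single-petaled\/} if $E^M\ne0$ and $Z_\alpha(Z_\alpha^2-1)E^M=0$ for all such $\alpha$. The main theorem of \cite{Od1} treats the case $F=\triv$.

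\begin{thm}[Oda]\label{thm:Oda}
Let $E$ be a $K$-type with $E^M\neq0$. Then $\Gamma_{E,\triv}$ is injective. Its image lies in $\Hom_W(E^M,\bH(\triv))$ if and only if $E$ is single-petaled, and is then the whole of this space.
\end{thm}

For $E=\triv$ this is Harish-Chandra's theorem \cite{HC}. When $\g$ is complex, Khoroshkin, Nazarov and Vinberg \cite{KNV} found the image of $\Gamma_{E,\triv}$ for every $E$. Here we remove the assumption that $F$ is trivial. The first two assertions of Theorem~\ref{thm:Oda} extend without difficulty.

\begin{prop}\label{prop:general}
Let $F$ be single-petaled and let $E$ be a $K$-type with $E^M\ne0$. The kernel of\/ $\Gamma_{E,F}$ is
\[
\mathscr K(E,F)=\{\Psi\in\sD(E,F);\ \Phi\circ\Psi=0\text{ for all }\Phi\in\sD(F,\triv)\}.
\]
The image lies in $\Hom_W(E^M,\bH(F))$ if and only if $E$ is single-petaled.
\end{prop}

The map $\Gamma_{E,F}$ and the `if' part are due to Oda \cite{Od2}. Thus each pair of single-petaled $K$-types gives a sequence
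\begin{equation}\label{eq:seq}
0\to\mathscr K(E,F)\to\Hom_K(E,P(F))\xrightarrow{\ \Gamma\ }\Hom_W(E^M,\bH(F))\to0,
\end{equation}
and only its exactness on the right is in question.

We solve this problem completely when $\g$ is a complex Lie algebra. In that case let $\h$ be the Cartan subalgebra containing $\fa$. The $K$-types are the irreducible holomorphic representations of the adjoint group $G$, and $E^M$ is the zero weight space $E^\h$. By \cite[\S5]{Od1}, $E$ is single-petaled exactly when it is {\it small\/}, that is, when twice a root is never a weight of $E$. Write $E_\mu$ for the weight spaces and $e_\alpha,f_\alpha$ ($\alpha\in\Pi$) for Chevalley generators.

\begin{defn}
An ordered pair $(\alpha,\beta)$ of simple roots is {\it linked\/} if $\alpha(\beta^\vee)=\beta(\alpha^\vee)=-1$. For such a pair put
\[
E^{\alpha\beta}=f_\alpha f_\beta^2\,E_{\alpha+2\beta}\subset E^\h .
\]
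\end{defn}

The following is our main result.

\begin{thm}\label{thm:main}
Let $\g$ be complex and let $E,F$ be single-petaled. The image of\/ $\Gamma_{E,F}$ consists of those $\psi\in\Hom_W(E^\h,\bH(F))$ which satisfy, for every linked pair $(\alpha,\beta)$,
\begin{equation}\label{eq:wheel}
\psi(\lambda)E^{\alpha\beta}\subset F^{\alpha\beta}
\qquad\text{whenever }\lambda(\alpha^\vee)=\lambda(\beta^\vee)=-2 .
\end{equation}
The sequence \eqref{eq:seq} is exact if and only if there is no linked pair $(\alpha,\beta)$ for which $\alpha+2\beta$ is a weight of $E$ and $2\alpha+\beta$ is a weight of $F$.
\end{thm}

Take for instance $\g=\fsl(n,\CC)$ with $n\ge3$, $E=S^n\CC^n$ and $F=E^*$. The right-hand term of \eqref{eq:seq} is then $\sA$, and the image is the ideal of symmetric polynomials that vanish when $\lambda_2-\lambda_1=\lambda_3-\lambda_2=2$. This ideal has height two. So, in contrast with the results of \cite{Od1,KNV}, the image need not be a free $\sA$-module and is not determined by the subgroups of rank one.

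Conditions like \eqref{eq:wheel} come from embeddings of Verma modules and go back to Zhelobenko \cite{Zh}. The content of the theorem is that these particular ones suffice. Its commutative counterpart, Theorem~\ref{thm:Ch}, reduces to Broer's theorem \cite{Br} for $F=\triv$, and for $E=F=\g$ it is a form of the restriction theorem in several variables of Joseph \cite{Jo} and Tevelev \cite{Te}. Achar and Henderson \cite{AH} approached Broer's theorem through a finite map from a part of the affine Grassmannian to the nilpotent cone. We use their map, together with the derived Satake equivalence \cite{Gi,BF}, to compute the cokernel for an arbitrary pair.

The obstruction \eqref{eq:wheel} disappears if $E$ and $E^*$ are used together. Let $\tau$ be the Chevalley involution, given by $\tau(e_\alpha)=-f_\alpha$ and $\tau|_\h=-1$, and let $E^\tau$ be the space $E$ with the action twisted by $\tau$. Then $E^\tau\simeq E^*$, and $(E^\tau)^\h=E^\h$ as $W$-modules.

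\begin{thm}\label{thm:tau}
If $\g$ is complex simple and $E,F$ are single-petaled, then
\[
\im\Gamma_{E,F}+\im\Gamma_{E^\tau,F}=\Hom_W(E^\h,\bH(F)).
\]
\end{thm}

Since $\tau$ is the Cartan involution of the split real form, we obtain a result for split groups of every type.

\begin{thm}\label{thm:split}
Let $\g$ be split and $G=G_\theta$. Let $\mathcal T$ be the set of $K$-types $E$ with $E^M\ne0$ which occur in a small representation of the adjoint group of $\g_\CC$. They are single-petaled, and \eqref{eq:seq} is exact for all $E,F\in\mathcal T$.
\end{thm}

Exactness for pairs carries Theorem~\ref{thm:Oda} over to submodules, and it allows one to compare non-spherical composition factors. Let $I(\lambda)$ be the Harish-Chandra module of the spherical principal series, normalized by
\[
\Hom_{\g_\CC,K}(X,I(\lambda))=\Hom_{\fa,M}(X/\fn_\CC X,\CC_{\lambda+\rho}),
\]
and put $I_\bH(\lambda)=\Hom_{S(\fa_\CC)}(\bH,\CC_\lambda)$.

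\begin{cor}\label{cor:factors}
Let $\mathcal T$ be as in Theorem~\ref{thm:split}, or more generally a finite set of single-petaled $K$-types such that \eqref{eq:seq} is exact for all $E,F\in\mathcal T$. Put $V=\bigoplus_{E\in\mathcal T}E$.
\begin{enumerate}[{\normalfont (i)}]
\item For every submodule $N\subset P(\triv)$ there is a submodule $N'\subset\bH(\triv)$ such that $\Gamma$ maps $\Hom_K(E,N)$ isomorphically onto $\Hom_W(E^M,N')$ for all $E\in\mathcal T$.
\item There is a bijection $X\mapsto X'$ from the classes of irreducible subquotients of $I(\lambda)$ with $\Hom_K(V,X)\ne0$ to those of $I_\bH(\lambda)$ with $\Hom_W(V^M,X')\ne0$. It preserves composition multiplicities, and $\Hom_K(E,X)\simeq\Hom_W(E^M,X')$ for $E\in\mathcal T$.
\end{enumerate}
\end{cor}

For general linear groups such a correspondence is known from the functors of \cite{AS,CT1,CW}, which are built from tensor powers of the standard representation. Similar functors for other classical groups are constructed in \cite{CT2}.

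One might hope that \eqref{eq:seq} becomes exact for every real $\g$ once twists by automorphisms are allowed, as in Theorem~\ref{thm:tau}. This is false for $\fsl(4,\RR)$ (Example~\ref{exm:SL4}). In particular $\mathcal T$ cannot be replaced in Theorem~\ref{thm:split} by the set of all single-petaled $K$-types. We do not determine the image for all pairs when $\g$ is not complex.

Section~\ref{sec:pairs} contains the arguments valid for all $\g$, and \S\ref{sec:geom} the geometry. The commutative theorem is proved in \S\ref{sec:Ch}, the results on complex $\g$ and Corollary~\ref{cor:factors} in \S\ref{sec:HC}, and the results on split $\g$ in \S\ref{sec:split}.

\section{Pairs of single-petaled $K$-types}\label{sec:pairs}

In this section $\g$ is arbitrary. An element $\Psi\in\sD(E,F)$ induces an $S(\fa_\CC)$-linear $M$-map $P(E)/\fn_\CC P(E)\to P(F)/\fn_\CC P(F)$. Up to the shift by $\rho$, its matrix on the $M$-invariants is $\Gamma(\Psi)$. Therefore
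\begin{equation}\label{eq:mult}
\Gamma(\Psi'\circ\Psi)(\lambda)=\Gamma(\Psi')(\lambda)\,\Gamma(\Psi)(\lambda),
\qquad \gamma_F(\Psi[v])=\Gamma(\Psi)[p_Ev]\quad(v\in E).
\end{equation}
A polynomial map $\psi$ belongs to $\Hom_W(E^M,\bH(F))$ exactly when its $S(\fa_\CC)$-linear extension $\bH(E)\to\bH(F)$ is $\bH$-linear.

Identify $\fp_\CC$ and $\fa_\CC$ with their duals by the Killing form. Let $\sD_0(E,F)$ be the space of $K$-equivariant polynomial maps $\fp_\CC\to\Hom(E,F)$. For $W$-modules $U,U'$ let $\sE(U,U')$ be the space of $W$-equivariant polynomial maps $\fa_\CC\to\Hom(U,U')$. Restriction to $\fa_\CC$ and to $E^M$ is a homomorphism of graded $\sA$-modules
\[
\Gamma_0:\sD_0(E,F)\to\sE(E^M,F^M),
\]
compatible with composition. We denote its image by $\sI(E,F)$. If $E$ and $F$ are single-petaled and one of them is trivial, then $\Gamma_0$ is bijective by the restriction theorem of \cite{Br,Od1}.

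For a space $\mathscr X$ of polynomial maps, $\gr\mathscr X$ denotes the span of the leading homogeneous terms of its elements. By induction on the degree, two nested spaces with the same $\gr$ are equal. We have
\begin{equation}\label{eq:gr}
\sI(E,F)\subset\gr\im\Gamma_{E,F},\qquad
\gr\Hom_W(E^M,\bH(F))=\sE(E^M,F^M).
\end{equation}
Indeed, symmetrization is a $K$-isomorphism $S(\fp_\CC)\otimes F\to P(F)$. It turns a homogeneous $\Phi\in\sD_0(E,F)$ of degree $d$ into some $\Psi\in\sD(E,F)$. Since the orthogonal complement of $\fa$ in $\fp$ lies in $\fn+\fk$, the difference $\Gamma(\Psi)-\Gamma_0(\Phi)$ has degree less than $d$. The second formula holds because $W$ is finite and acts diagonally on $\gr\bH(F)=S(\fa_\CC)\otimes F^M$.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
For $\Phi\in\sD(F,\triv)$ the maps $\Gamma(\Phi):\bH(F)\to\bH(\triv)$ are $\bH$-linear by Theorem~\ref{thm:Oda}. Their leading terms span $\sE(F^M,\triv)$, whose values at a regular point span the dual of $F^M$. Hence their common kernel is zero. By \eqref{eq:mult}, $\Gamma(\Psi)=0$ if and only if $\Gamma(\Phi\circ\Psi)=0$ for all $\Phi$. As $\Gamma_{E,\triv}$ is injective, this gives the kernel.

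If $E$ is single-petaled, then every $\Gamma(\Phi)\Gamma(\Psi)=\Gamma(\Phi\circ\Psi)$ is $\bH$-linear, and hence so is $\Gamma(\Psi)$.

Conversely, assume that the image consists of $W$-maps. By \eqref{eq:gr} there is $\Phi'\in\sD(\triv,F)$ with $\Gamma(\Phi')\neq0$. Choose $\Phi$ so that the element $a=\Gamma(\Phi\circ\Phi')$ of $\sA$ is non-zero. For every $\Xi\in\sD(E,\triv)$ the map $a\,\Gamma(\Xi)=\Gamma(\Phi)\Gamma(\Phi'\circ\Xi)$ is $\bH$-linear, and so $\Gamma(\Xi)$ is too. By Theorem~\ref{thm:Oda}, $E$ is single-petaled.
\end{proof}

The next lemma is the source of the conditions on the image. Let $J_\lambda$ be the right ideal of $U(\g_\CC)$ generated by $\fn$, the Lie algebra of $M$, and the elements $H-(\lambda+\rho)(H)$ with $H\in\fa$.

\begin{lem}\label{lem:Verma}
Suppose $u\in U(\fk_\CC)$ satisfies $u\fn\subset J_\lambda$ and $u\fa\subset\CC u+J_\lambda$. Then $\Gamma(\Psi)(\lambda)$ maps $p_E(uE)$ into $p_F(uF)$ for every $\Psi\in\sD(E,F)$.
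\end{lem}
\begin{proof}
For $v\in E$ we have $\Psi[v]\in\fn_\CC P(F)+S(\fa_\CC)\otimes F$, and hence
\[
\Psi[uv]=u\Psi[v]\in J_\lambda P(F)+1\otimes uF .
\]
The map $x\mapsto\gamma_F(x)(\lambda)$ kills $J_\lambda P(F)$. Apply it and use \eqref{eq:mult}.
\end{proof}

Finally we show that $\sE(U,U')$ can be recovered from the spaces in which one argument is trivial.

\begin{lem}\label{lem:adjoint}
Let $T:\sE(\triv,U)\to\sE(\triv,U')$ and $T':\sE(U',\triv)\to\sE(U,\triv)$ be linear maps such that $T'(g)f=gT(f)$ for all $f$ and $g$. There is a unique $\varphi\in\sE(U,U')$ with $T(f)=\varphi f$ for all $f$. It also satisfies $T'(g)=g\varphi$.
\end{lem}
\begin{proof}
The $\sA$-module $\sE(\triv,U)$ has a basis of $\dim U$ elements whose values at a regular point form a basis of $U$. The same holds for $U'$ and for the duals. So the hypothesis forces $T$ to be $\sA$-linear, and there is a unique rational map $\varphi$ with $T(f)=\varphi f$. It is $W$-equivariant, is regular at regular points, and satisfies $T'(g)=g\varphi$.

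It remains to prove that $\varphi$ is regular at a point $x$ with stabilizer $\{1,s_\alpha\}$. Let $\mathcal O$ be the local ring at $x$, and let $U_\pm$, $U'_\pm$ be the eigenspaces of $s_\alpha$. Every $s_\alpha$-equivariant jet at $x$ is the jet of a $W$-equivariant polynomial map. Hence $\sE(\triv,U)$ generates the $\mathcal O$-module $\mathcal OU_+\oplus\alpha\mathcal OU_-$, and $\varphi$ maps this module into $\mathcal OU'_+\oplus\alpha\mathcal OU'_-$. Thus the $U'_-$-component of $\varphi$ is regular at $x$. Likewise the $\mathcal O$-module generated by $\sE(U',\triv)$ contains $(U'_+)^*$. Since every $g\varphi$ is a polynomial, the $U'_+$-component is regular as well.
\end{proof}

\section{Small representations and the affine Grassmannian}\label{sec:geom}

When $\g$ is complex we identify $\fp_\CC$ with $\g$ and $\fa_\CC$ with $\h$. Then $\sD_0(E,F)$ is the space of $G$-equivariant polynomial maps $\g\to\Hom(E,F)$. In this section $\g$ is complex simple, and $E,F$ are small and irreducible. Let $\sA_+$ be the ideal of $\sA$ spanned by the homogeneous elements of positive degree, and put
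\[
Q(E,F)=\sE(E^\h,F^\h)/\sI(E,F).
\]
Our aim is the following proposition.

\begin{prop}\label{prop:geom}
\begin{enumerate}[{\normalfont (i)}]
\item Suppose a non-zero homogeneous element of $Q(E,F)$ is killed by a power of $\sA_+$. Then it has degree $0$, $\g=\fsl(n,\CC)$ with $n\geq3$, and $\{E,F\}=\{S^n\CC^n,(S^n\CC^n)^*\}$.
\item There is $u\in\End_W(E^\h)$, independent of $F$, such that
\[
\sE(E^\h,F^\h)=\sI(E,F)+\sI(E^\tau,F)\,u .
\]
\end{enumerate}
\end{prop}

Let $\check G$ be the Langlands dual group of $G$, which is simply connected. Let $\Gr$ be its affine Grassmannian, with base point $o$, and $\cN$ its nilpotent cone. The $\check G[[t]]$-orbits $\Gr_\mu$ are indexed by the dominant weights of $G$. If $E$ has highest weight $\mu$, let $\IC(E)$ be the intersection complex of $\overline{\Gr_\mu}$. Sheaves have complex coefficients, and $\Ext_X$ is the total Ext group in the $\check G$-equivariant derived category of $X$. We use four known facts.

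\begin{enumerate}[(A)]
\item There are isomorphisms $\sD_0(E,F)\simeq\Ext_\Gr(\IC(E),\IC(F))$ which double degrees and respect composition (\cite{Gi}, \cite[Theorems~4 and~5]{BF}). Equivariance under $\check G[[t]]$ and under $\check G$ gives the same Ext groups.

\item Each $\Gr_\mu$ is an affine bundle over a partial flag variety and has even dimension. The $*$-restriction and the $!$-restriction of $\IC(E)$ to $\Gr_\mu$ have constant cohomology sheaves, which vanish in odd degrees \cite{Lu1}.

\item Let $\Gr_{\rm sm}$ be the closed union of the $\Gr_\mu$ with $\mu$ small, and let $\cM$ be its open subset $\Gr_{\rm sm}\cap\check G[t^{-1}]o$. There are a $\check G$-equivariant involution $\iota$ of $\cM$ fixing $o$ and a finite $\check G$-equivariant map $\pi:\cM\to\cN$ with $\pi(o)=0$, whose non-empty fibers are the $\iota$-orbits. In particular $\cM$ has finitely many $\check G$-orbits. We write $\cE,\cF$ for the restrictions of $\IC(E),\IC(F)$ to $\cM$. Then $\iota^*\cE\simeq\IC(E^*)|_\cM$ \cite[Theorem~1.1 and \S2]{AH}.

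\item Let $U\mapsto\cS(U)$ be the Springer functor from $W$-modules to perverse sheaves on $\cN$, normalized so that $\cS(\triv)$ is the skyscraper $\delta$ at $0$. There are isomorphisms $\sE(U,U')\simeq\Ext_\cN(\cS(U),\cS(U'))$ which double degrees and respect composition (\cite{Lu2}; see also \cite{RR}). Moreover $\pi_*\cE\simeq\cS(U_E)\oplus\mathcal C_E$ for a $W$-module $U_E$. Here $\mathcal C_E=0$, except in type $G_2$, where it can be the cuspidal sheaf \cite[Theorem~1.3 and \S3]{AH}. There are no non-zero Ext groups between $\mathcal C_E$ and $\delta$ in either direction \cite{Lu2,RR}.
\end{enumerate}

Put $\cM_\mu=\cM\cap\Gr_\mu$, and let $\cU\subset\cM$ be the open set of points not fixed by $\iota$. Recall that a nilpotent element is {\it distinguished\/} if its centralizer contains no non-trivial torus.

\begin{lem}\label{lem:dist}
Outside types $A$ and $G_2$, the set $\pi(\cM)$ contains no distinguished element. For $\g=\fsl(n,\CC)$, the preimage of the distinguished elements is the union of the $\cM_\mu$ attached to $S^n\CC^n$ and to its dual. In type $G_2$, the set $\cU$ lies over the distinguished orbit $G_2(a_1)$ and is open in the $\cM_\mu$ attached to $\g$. In both cases these $\mu$ are maximal among the small weights.
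\end{lem}
\begin{proof}
This is read from the description of $\pi(\cM_\mu)$ in \cite[\S\S3--5]{AH}. In types $B_n,C_n$ ($n\ge2$) and $D_n$ ($n\ge4$), all Jordan blocks of elements of $\pi(\cM)$ have size at most $3$, whereas the blocks of a distinguished element have distinct sizes of equal parity. In types $E_6,E_7,E_8,F_4$ the dimension of $\cM$ is $48,76,136,30$, whereas distinguished orbits have dimension at least $66,112,208,40$. In type $A$ only the regular orbit is distinguished. The remaining assertions are part of the description in \cite{AH}.
\end{proof}

The filtration in the next lemma is of the kind studied by Kato \cite{Ka}.

\begin{lem}\label{lem:parity}
Let $X\subset\cM$ be open and $\check G$-stable. Then $\Ext_X(\cE,\cF)$ vanishes in odd degrees and is a quotient of\/ $\Ext_\cM(\cE,\cF)$. It has a finite filtration by graded $H^*_{\check G}({\rm pt})$-submodules with subquotients
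\[
R_O=\Ext_O(i_O^*\cE,i_O^!\cF),
\]
one for each $\check G$-orbit $i_O:O\hookrightarrow X$. Each $R_O$ is a free $H^*_{\check G}(O)$-module.
\end{lem}
\begin{proof}
By (B), $H^*_{\check G}(\Gr_\mu)$ is even. So both restrictions of $\IC(E)$ to $\Gr_\mu$ split equivariantly into even shifts of the constant sheaf, and likewise for $F$. An orbit $O$ is a smooth subvariety of some $\Gr_\mu$, so $i_O^*\cE$ and $i_O^!\cF$ split in the same way. Thus $R_O$ is free over $H^*_{\check G}(O)$ on generators of even degree. The ring $H^*_{\check G}(O)$ is even, being the cohomology of the classifying space of a linear algebraic group. Now remove closed orbits one at a time. By parity, the resulting long exact sequences break into short exact sequences, and all the assertions follow.
\end{proof}

The group $\check G$ may have infinitely many orbits on $\Gr_{\rm sm}\setminus\cM$. For this reason the next step uses weights as well as parity.

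\begin{lem}\label{lem:pure}
The restriction map $\Ext_\Gr(\IC(E),\IC(F))\to\Ext_\cM(\cE,\cF)$ is surjective.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{eq:res}
H^m_{\check G}(\Gr_\mu)\to H^m_{\check G}(\cM_\mu)
\end{equation}
is surjective. For each orbit $O$, the space $H^m_{\check G}(O)$ is pure of weight $m$ \cite[Th\'eor\`eme~9.1.1]{De3}. The smooth variety $\cM_\mu$ is a finite union of orbits, so the Gysin sequences show that $H^m_{\check G}(\cM_\mu)$ is pure of weight $m$. If $X'$ is a dense open subset of a smooth variety $X$, then $W_mH^m(X')$ is the image of the cohomology of a smooth compactification of $X$ \cite[Corollaire~3.2.17]{De2}. It therefore lies in the image of $H^m(X)$. Applying this to finite-dimensional approximations of the Borel constructions of $\cM_\mu\subset\Gr_\mu$ proves the claim. In particular $H^*_{\check G}(\cM_\mu)$ is even.

Now argue as in Lemma~\ref{lem:parity}, with the strata $\Gr_\mu$ and $\cM_\mu$ in place of the orbits. The two Ext groups acquire compatible finite filtrations. On the subquotient attached to $\mu$, restriction is a direct sum of shifts of the maps \eqref{eq:res}.
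\end{proof}

Since $\pi\iota=\pi$, there is a canonical isomorphism $c:\pi_*\cE\to\pi_*\iota^*\cE$.

\begin{lem}\label{lem:sheets}
There is an exact sequence of graded $H^*_{\check G}({\rm pt})$-modules
\[
0\to\Ext_\cM(\cE,\cF)\xrightarrow{\pi_*}\Ext_\cN(\pi_*\cE,\pi_*\cF)\to\Ext_\cU(\iota^*\cE,\cF)\to0 .
\]
The middle term is the sum of $\pi_*\Ext_\cM(\cE,\cF)$ and $\bigl(\pi_*\Ext_\cM(\iota^*\cE,\cF)\bigr)\circ c$.
\end{lem}
\begin{proof}
Let $\epsilon:\pi^*\pi_*\cE\to\cE$ and $\epsilon':\pi^*\pi_*\cE\to\iota^*\cE$ be adjoint to the identity and to $c$. As $\pi$ is finite, the stalk of $\pi^*\pi_*\cE$ at $y$ is $\bigoplus_{z\in\{y,\iota y\}}\cE_z$. On it, $\epsilon$ and $\epsilon'$ are the projections to $\cE_y$ and $\cE_{\iota y}$. Complete $\epsilon$ to a distinguished triangle
\[
\mathcal K\to\pi^*\pi_*\cE\xrightarrow{\epsilon}\cE\to\mathcal K[1].
\]
The stalks of $\mathcal K$ vanish outside $\cU$, and $\epsilon'$ identifies $\mathcal K|_\cU$ with $\iota^*\cE|_\cU$. Hence $\Ext_\cM(\mathcal K,\cF)=\Ext_\cU(\iota^*\cE,\cF)$.

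Apply $\Ext_\cM(\,\cdot\,,\cF)$ to the triangle. The two outer terms are even by Lemma~\ref{lem:parity}, used for the pairs $(E,F)$ and $(E^*,F)$. This gives the short exact sequence. For $\xi\in\Ext_\cM(\iota^*\cE,\cF)$ the class $\pi_*(\xi)\circ c$ is adjoint to $\xi\circ\epsilon'$, so its image in the last term is $\xi|_\cU$. By Lemma~\ref{lem:parity} these images fill the last term.
\end{proof}

Combining (A), restriction to $\cM$ and $\pi_*$, we obtain maps
\[
\Theta:\sD_0(E,F)\to\Ext_\cN(\pi_*\cE,\pi_*\cF)
\]
that respect composition. It remains to compare $\Theta$ with $\Gamma_0$.

\begin{lem}\label{lem:kappa}
There are surjective linear maps $\kappa:\Ext_\cN(\pi_*\cE,\pi_*\cF)\to\sE(E^\h,F^\h)$ which halve degrees, respect composition, and satisfy $\kappa\Theta=\Gamma_0$. They identify $H^*_{\check G}({\rm pt})=\Ext_\cN(\delta,\delta)$ with $\sA$ and are linear over this ring. Outside type $G_2$ they are bijective.
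\end{lem}
\begin{proof}
Suppose first that $E$ or $F$ is trivial. One of the two sheaves is then supported at the point $o\in\cM\setminus\cU$. So restriction to $\cM$ is bijective on Ext, and $\Theta$ is bijective by Lemma~\ref{lem:sheets}. The map $\Gamma_0$ is bijective too, and we put $\kappa=\Gamma_0\Theta^{-1}$.

In general let $\xi\in\Ext_\cN(\pi_*\cE,\pi_*\cF)$. For $\eta\in\Ext_\cN(\delta,\pi_*\cE)$ and $\zeta\in\Ext_\cN(\pi_*\cF,\delta)$ put
\[
T(\kappa(\eta))=\kappa(\xi\eta),\qquad T'(\kappa(\zeta))=\kappa(\zeta\xi).
\]
Both $T'(\kappa(\zeta))\kappa(\eta)$ and $\kappa(\zeta)T(\kappa(\eta))$ equal $\kappa(\zeta\xi\eta)$. By Lemma~\ref{lem:adjoint} there is a unique $\kappa(\xi)$ with $\kappa(\xi)\kappa(\eta)=\kappa(\xi\eta)$ for all $\eta$. Uniqueness shows that $\kappa$ is linear, halves degrees, respects composition and satisfies $\kappa\Theta=\Gamma_0$. For $z\in H^*_{\check G}({\rm pt})$ we have $(z\xi)\eta=\xi\eta\circ z$, whence $\kappa(z\xi)=\kappa(z)\kappa(\xi)$.

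By (D), $\Ext_\cN(\delta,\pi_*\cE)\simeq\sE(\triv,U_E)$ and $\Ext_\cN(\pi_*\cE,\delta)\simeq\sE(U_E,\triv)$. Given $\varphi\in\sE(E^\h,F^\h)$, transport left and right multiplication by $\varphi$ to these spaces and apply Lemma~\ref{lem:adjoint} to $U_E,U_F$. We find a unique $\xi$ in the summand $\Ext_\cN(\cS(U_E),\cS(U_F))$ with $\kappa(\xi)=\varphi$. Outside type $G_2$ this summand is the whole Ext group.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
By Lemmas~\ref{lem:pure} and~\ref{lem:kappa} we have $\sI(E,F)=\kappa\pi_*\Ext_\cM(\cE,\cF)$. Identify $\iota^*\cE$ with $\IC(E^\tau)|_\cM$. Then (ii) follows from the second assertion of Lemma~\ref{lem:sheets}, with $u=\kappa(c)$. The first assertion gives a surjection
\begin{equation}\label{eq:Q}
\Ext_\cU(\iota^*\cE,\cF)\to Q(E,F)
\end{equation}
of $\sA$-modules, which is bijective outside type $G_2$.

In type $G_2$, Lemma~\ref{lem:dist} shows that the source of \eqref{eq:Q} vanishes unless $E=F=\g$. For this pair it is $H^*_{\check G}(\cU)$, which lies in degree $0$ because the stabilizers contain no non-trivial torus. The degree $0$ part of $\sE(\h,\h)$ consists of the scalars, which belong to $\sI(\g,\g)$. So $Q(E,F)=0$ in type $G_2$.

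In the other types, filter the source of \eqref{eq:Q} by Lemma~\ref{lem:parity}. Let $y$ be a point of an orbit $O\subset\cU$, and let $\mathfrak s$ be the Lie algebra of a maximal torus of its stabilizer. Then $H^*_{\check G}(O)$ is a subring of the polynomial ring $\CC[\mathfrak s]$. If $\mathfrak s\ne0$, some element of $\sA_+$ has non-zero restriction to $\mathfrak s$, and so acts injectively on $R_O$. The stabilizer of $y$ has finite index in that of $\pi(y)$, so $\mathfrak s=0$ only if $\pi(y)$ is distinguished.

An element as in (i) therefore gives a non-zero element of the same degree in some $R_O$ with $\pi(O)$ distinguished. By Lemma~\ref{lem:dist}, $\g=\fsl(n,\CC)$ and $O=\cM_\mu$, where $\mu$ is the highest weight of $S^n\CC^n$ or of its dual. Here $n\ge3$, since $\cU$ is empty for $n=2$. As $\mu$ is maximal, $R_O\ne0$ forces both $E^*$ and $F$ to have highest weight $\mu$. Then $R_O=H^*_{\check G}(O)=\CC$ lies in degree $0$.
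\end{proof}

\section{The Chevalley restriction theorem}\label{sec:Ch}

Now let $\g$ be complex semisimple, and let $E,F$ be small $G$-modules. We first explain the meaning of the spaces $E^{\alpha\beta}$.

\begin{lem}\label{lem:A2}
Let $(\alpha,\beta)$ be linked. The sign-isotypic part of $E^\h$ under $\langle s_\alpha,s_\beta\rangle$ is $E^{\alpha\beta}\oplus E^{\beta\alpha}$. The space $E^{\alpha\beta}$ is non-zero if and only if $\alpha+2\beta$ is a weight of $E$. Moreover $(E^\tau)^{\beta\alpha}=E^{\alpha\beta}$.
\end{lem}
\begin{proof}
The sum of the $E_\mu$ with $\mu\in\ZZ\alpha+\ZZ\beta$ is a small module over the subalgebra $\fsl(3,\CC)$ attached to $\alpha$ and $\beta$. Its zero weight space is $E^\h$. Its irreducible summands have highest weight $0$, $\alpha+\beta$, $\alpha+2\beta$ or $2\alpha+\beta$. Their zero weight spaces carry the trivial, reflection, sign and sign representations, respectively.

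The weight $\alpha+2\beta$ occurs only in the third of these modules. That module is a space of cubic forms in three variables, and $f_\alpha f_\beta^2$ maps its highest weight vector $x^3$ to a non-zero multiple of $xyz$. So $E^{\alpha\beta}$ is the zero weight space of the isotypic part of highest weight $\alpha+2\beta$. Finally, twisting by $\tau$ exchanges the last two modules.
\end{proof}

Let $\sW(E,F)$ be the graded $\sA$-module of all $\varphi\in\sE(E^\h,F^\h)$ such that, for each linked pair,
\begin{equation}\label{eq:wheel0}
\varphi(x)E^{\alpha\beta}\subset F^{\alpha\beta}\qquad\text{whenever }\alpha(x)=\beta(x)=0 .
\end{equation}

\begin{thm}\label{thm:Ch}
For all small $E$ and $F$ we have $\sI(E,F)=\sW(E,F)$.
\end{thm}
\begin{proof}
If $\Phi\in\sD_0(E,F)$, then $\Phi(x)$ commutes with the centralizer of $x$. For $x$ as in \eqref{eq:wheel0} this centralizer contains $\h$, $f_\alpha$ and $f_\beta$. Hence $\sI\subset\sW$.

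We prove the converse by induction on the rank, the case of rank zero being trivial. We may assume that $E$ and $F$ are irreducible. If $\g=\g_1\oplus\g_2$ with both ideals non-zero, then, in the evident notation,
\[
\sI=\sI_1\otimes\sI_2,\qquad
\sW=(\sW_1\otimes\sE_2)\cap(\sE_1\otimes\sW_2)=\sW_1\otimes\sW_2 ,
\]
and the induction hypothesis applies. So let $\g$ be simple. Let $\varphi\in\sW(E,F)$ be homogeneous, with class $\bar\varphi\in Q(E,F)$.

We claim that $\bar\varphi$ vanishes in the completion of $Q(E,F)$ at every non-zero point of $\h/W$. Represent such a point by an element $x\in\h$ whose centralizer is a standard Levi subgroup $L\neq G$. Let $\mathfrak l$, $Z$ and $W_L$ be the Lie algebra, the center and the Weyl group of $L$, and let $\mathfrak z$ be the Lie algebra of $Z$. The spaces $E^Z$ and $F^Z$ are small $L/Z$-modules with zero weight spaces $E^\h$ and $F^\h$. Linked pairs for $L$ are linked for $G$, so
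\[
\varphi\in\CC[\mathfrak z]\otimes\sW(E^Z,F^Z).
\]
By induction $\varphi$ is the restriction of an $L$-equivariant polynomial map
\[
\mathfrak l\to\Hom(E^Z,F^Z)\subset\Hom(E,F).
\]

The orbit of $x$ is closed, and a neighborhood of $x$ in $\mathfrak l$ is an \'etale slice to it. By Luna's theorem \cite{Lun}, restriction to $\mathfrak l$ identifies the completion of $\sD_0(E,F)$ at $x\in\h/W$ with the completion of $(\CC[\mathfrak l]\otimes\Hom(E,F))^L$ at $x\in\h/W_L$. In the same way the completion of $\sE(E^\h,F^\h)$ is identified with that of its $W_L$-equivariant analogue. These identifications commute with $\Gamma_0$, and the claim follows.

Thus $\bar\varphi$ is killed by a power of $\sA_+$. Suppose $\bar\varphi\ne0$. By Proposition~\ref{prop:geom}~(i), $\varphi$ is constant and $\{E,F\}=\{S^n\CC^n,(S^n\CC^n)^*\}$ with $n\ge3$. The weight $(2,-1,-1,0,\dots,0)$ occurs in $S^n\CC^n$ and not in its dual. The weight $(1,1,-2,0,\dots,0)$ occurs in the dual and not in $S^n\CC^n$. Since $\dim E^\h=1$, Lemma~\ref{lem:A2} gives in either case a linked pair with $E^{\alpha\beta}=E^\h$ and $F^{\alpha\beta}=0$. Then \eqref{eq:wheel0} at $x=0$ says that $\varphi=0$, a contradiction.
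\end{proof}

\begin{cor}\label{cor:crit}
We have $\sI(E,F)=\sE(E^\h,F^\h)$ if and only if there is no linked pair with $E^{\alpha\beta}\ne0$ and $F^{\beta\alpha}\neq0$.
\end{cor}
\begin{proof}
If $\varphi\in\sE(E^\h,F^\h)$ and $\alpha(x)=\beta(x)=0$, then $\varphi(x)$ commutes with $s_\alpha$ and $s_\beta$. By Lemma~\ref{lem:A2} it maps $E^{\alpha\beta}$ into $F^{\alpha\beta}\oplus F^{\beta\alpha}$. So \eqref{eq:wheel0} is automatic if there is no such pair.

If there is one, choose $x$ whose stabilizer is exactly $\langle s_\alpha,s_\beta\rangle$. Some linear map $E^\h\to F^\h$ commutes with this group and sends $E^{\alpha\beta}$ onto a non-zero subspace of $F^{\beta\alpha}$. It is the value at $x$ of an element of $\sE(E^\h,F^\h)$, and this element violates \eqref{eq:wheel0}.
\end{proof}

\begin{cor}\label{cor:tau}
If $\g$ is simple and $E,F$ are small and irreducible, then
\[
\sI(E,F)+\sI(E^\tau,F)=\sE(E^\h,F^\h).
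\]
\end{cor}
\begin{proof}
Let $u$ be as in Proposition~\ref{prop:geom}~(ii). If $\End_W(E^\h)=\CC$, there is nothing more to prove. Otherwise consider that statement for $F=E$ in degree $0$. It shows that $\End_W(E^\h)$ has dimension two and that there is a $G$-isomorphism $v:E^\tau\to E$.

The degree $0$ part of $\sI(E,E)$ is $\CC$, so $\sI(E,E)\ne\sE(E^\h,E^\h)$. By Corollary~\ref{cor:crit}, some $E^{\alpha\beta}$ is non-zero. The map $v$ sends $E^{\alpha\beta}=(E^\tau)^{\beta\alpha}$ onto $E^{\beta\alpha}$, so it is not a scalar on $E^\h$. Hence $u$ is a linear combination of the identity and $v^{-1}|_{E^\h}$. Since $\sI(E^\tau,F)v^{-1}=\sI(E,F)$, the assertion follows.
\end{proof}

\section{The Harish-Chandra homomorphism}\label{sec:HC}

We now pass from $\Gamma_0$ to $\Gamma$.

\begin{lem}\label{lem:nec}
If $\g$ is complex, every element of\/ $\im\Gamma_{E,F}$ satisfies \eqref{eq:wheel}.
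\end{lem}
\begin{proof}
Identify $\g_\CC$ with $\g\oplus\g$ so that $X\in\g$ becomes $(X,\theta X)$. Then $\fk_\CC$ is the diagonal, $\fn_\CC=\fn\oplus\theta\fn$, and $\fa_\CC=\{(H,-H);\,H\in\h\}$. Let $y$ be the class of $1$ in the right module $U(\g_\CC)/J_\lambda$. Here $\rho(\alpha^\vee)=\rho(\beta^\vee)=2$. So for $\lambda$ as in \eqref{eq:wheel}, the vector $y$ is killed by $(\alpha^\vee,0)$ and $(\beta^\vee,0)$.

Regard $u=f_\alpha f_\beta^2$ as an element of $U(\fk_\CC)$. The elements $(0,f_\alpha)$ and $(0,f_\beta)$ kill $y$ and commute with the first factor. Hence
\[
yu=y\,(f_\alpha,0)(f_\beta,0)^2 .
\]
If $e,h,f$ is an $\fsl_2$-triple and a vector $y'$ in a right module satisfies $y'e=0$ and $y'h=(1-m)y'$, then $y'f^me=0$. Taking $m=1$, we see that $y(f_\alpha,0)$ is killed by $\fn_\CC$. On this vector $(\beta^\vee,0)$ acts by $\alpha(\beta^\vee)=-1$. Taking $m=2$, we see that $yu$ is killed by $\fn_\CC$. It is also an eigenvector for $\fa$. So Lemma~\ref{lem:Verma} applies, and $p_E(uE)=E^{\alpha\beta}$, $p_F(uF)=F^{\alpha\beta}$.
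\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathscr X$ be the space of all $\psi\in\Hom_W(E^\h,\bH(F))$ satisfying \eqref{eq:wheel}. It contains $\im\Gamma_{E,F}$ by Proposition~\ref{prop:general} and Lemma~\ref{lem:nec}.

Let $\psi\in\mathscr X$ have degree $d$ and leading term $\varphi$. If $\lambda(\alpha^\vee)=\lambda(\beta^\vee)=0$, then \eqref{eq:wheel} applies at $t\lambda-\rho$ for every $t$. Hence
\[
\varphi(\lambda)=\lim_{t\to\infty}t^{-d}\psi(t\lambda-\rho)
\]
maps $E^{\alpha\beta}$ into $F^{\alpha\beta}$. By \eqref{eq:gr} and Theorem~\ref{thm:Ch},
\[
\gr\mathscr X\subset\sW(E,F)=\sI(E,F)\subset\gr\im\Gamma_{E,F}.
\]
Therefore $\im\Gamma_{E,F}=\mathscr X$ and $\gr\im\Gamma_{E,F}=\sI(E,F)$. The criterion for exactness now follows from \eqref{eq:gr}, Corollary~\ref{cor:crit} and Lemma~\ref{lem:A2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
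The left side is contained in the right side by Proposition~\ref{prop:general}. They have the same $\gr$ by \eqref{eq:gr} and Corollary~\ref{cor:tau}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factors}]
Here $\g$ is arbitrary. By hypothesis and \eqref{eq:mult}, $\Gamma$ is a surjective algebra homomorphism $\End_{\g_\CC,K}P(V)\to\End_\bH\bH(V)$. The modules $P(V)$ and $\bH(V)$ are finitely generated and projective in their respective categories.

(i) By surjectivity, $\mathscr N=\Gamma(\Hom_K(V,N))$ is a right $\End_\bH\bH(V)$-submodule of $\Hom_\bH(\bH(V),\bH(\triv))$. Let $N'$ be the sum of the images of its elements. By projectivity, every map $\bH(V)\to N'$ is a finite sum $\sum\psi_i\circ a_i$ with $\psi_i\in\mathscr N$ and $a_i\in\End_\bH\bH(V)$. So it lies in $\mathscr N$. Injectivity is part of Theorem~\ref{thm:Oda}.

(ii) If $P$ is finitely generated and projective, the exact functor $\Hom(P,\,\cdot\,)$ sends an irreducible module to zero or to an irreducible $\End(P)$-module. It distinguishes the irreducible modules that it does not kill. Now $\Hom(P(V),I(\lambda))$ and $\Hom(\bH(V),I_\bH(\lambda))$ are both the dual space of $V^M$. An endomorphism $\Psi$ acts on the first through $\Gamma(\Psi)(\lambda)$, and an endomorphism $\psi$ acts on the second through $\psi(\lambda)$. Since $\Gamma$ is surjective, the two actions have the same composition series and the same isomorphisms between composition factors. This gives the bijection and the equality of multiplicities. For the last assertion, apply the idempotent of $E\subset V$.
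\end{proof}

\section{Split semisimple Lie algebras}\label{sec:split}

Let $\g$ be split and $G=G_\theta$. Then $\h=\fa_\CC$ is a Cartan subalgebra of $\g_\CC$, and $\theta$ extends to a Chevalley involution $\tau$ of $\g_\CC$. The group $M$ consists of the elements of order at most two in the maximal torus of the adjoint group of $\g_\CC$.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $E$ and $F$ be small irreducible representations of that adjoint group. The space $E^M$ is the sum of the $E_{2\nu}$ with $\nu$ in the root lattice. A non-zero dominant $\nu$ lies above some dominant root $\alpha$ in the dominance order. If $2\nu$ were a weight of $E$, then $2\alpha$ would be one too. Hence $E^M=E^\h$. Under a root subalgebra $\fsl(2,\CC)$ this space generates only trivial and adjoint modules, on which $Z_\alpha$ has eigenvalues $0,\pm1$. So each $K$-type in $E$ with a non-zero $M$-fixed vector is single-petaled.

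Assume that $\g$ is simple. An equivariant polynomial map from $\g_\CC$ to $\Hom(E,F)$ restricts on $\fp_\CC$ to an element of $\sD_0(E|_K,F|_K)$. The same is true of an equivariant map to $\Hom(E^\tau,F)$, because $\tau$ fixes $K$ pointwise. Since $\h\subset\fp_\CC$, Corollary~\ref{cor:tau} gives
\[
\sI(E|_K,F|_K)=\sE(E^M,F^M).
\]
By taking tensor products we get this equality for semisimple $\g$. It passes to direct summands of $E|_K$ and $F|_K$. The theorem follows from \eqref{eq:gr} and Proposition~\ref{prop:general}.
\end{proof}

We end with the counterexample announced in \S\ref{sec:intro}.

\begin{exm}\label{exm:SL4}
Let $\g=\fsl(4,\RR)$ and $G=G_\theta=PGL(4,\RR)$. Then $K=O(4)/\{\pm1\}$, and $M$ is the image of the diagonal matrices. Let $e_i,f_i$ ($i=1,2,3$) be the usual matrix units and put $R_i=\sqrt{-1}\,(e_i-f_i)=2Z_{\alpha_i}$.

Let $E$ be the space of harmonic quartic polynomials in four variables, tensored with $\det$. Then $E^M=\CC\,x_1x_2x_3x_4$. This line is killed by each $R_i^2-4$. So $E$ is single-petaled and $E^M$ is the sign representation of $W$.

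The identity component of $K$ is $SO(3)\times SO(3)$. Let $F$ be the $K$-type induced from the seven-dimensional representation of one factor. The Klein four-group fixes exactly a line in that representation, so $\dim F^M=1$. The eigenvalues of $R_i$ on $F$ are integers in $[-3,3]$. On the vectors fixed by $m_i=\exp\pi(e_i-f_i)\in M$ they are even. Hence $F$ is single-petaled. If $W$ acted trivially on $F^M$, all $R_i$ would kill $F^M$, which is impossible. So $F^M$ is also the sign representation. In particular $\Hom_W(E^M,\bH(F))$ contains a non-zero constant map.

We show that every element of $\im\Gamma_{E,F}$ vanishes at $-\rho$. Let $y$ be the class of $1$ in $U(\g_\CC)/J_{-\rho}$. Suppose that a weight vector $y'$ is killed by $\fn$ and that $y'\alpha_i^\vee=(1-m)y'$. Then $y'f_i^m$ is killed by $\fn$. It can be written as $y'q(R_i)$ with $\deg q=m$, and $q(R_i)$ kills the generator of the $m$-dimensional quotient of the $\fsl_2$-Verma module. So $q$ has the roots $m-1,m-3,\dots,1-m$. Applying this with $m=i=1,2,3$ in turn, we find that $yf_1f_2^2f_3^3$ is killed by $\fn$ and is a non-zero multiple of $yu$, where
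\[
u=R_1\,(R_2^2-1)\,R_3(R_3^2-4).
\]
Thus Lemma~\ref{lem:Verma} applies to $u$ at $\lambda=-\rho$.

For a unitary $K$-module $V$, the space $p_V(uV)$ is zero if and only if the adjoint $u^*=R_3(R_3^2-4)(R_2^2-1)R_1$ kills $V^M$. The space $(R_2^2-1)R_1F^M$ is fixed by $m_3$, so $u^*F^M=0$. On the other hand, up to non-zero factors,
\[
x_1x_2x_3x_4\ \xrightarrow{\ R_1\ }\ (x_1^2-x_2^2)x_3x_4\ \xrightarrow{\ R_2^2-1\ }\ (3x_2^2x_3-x_3^3)x_4 ,
\]
and $R_3(R_3^2-4)$ kills $x_2^2x_3x_4$ but not $x_3^3x_4$. Hence $p_E(uE)=E^M$ and $p_F(uF)=0$. It follows that $\Gamma(\Psi)(-\rho)=0$ for all $\Psi\in\sD(E,F)$, so \eqref{eq:seq} is not exact.

The automorphisms of $\g$ that commute with $\theta$ form the group $K\cup K\theta$, and $\theta$ acts trivially on $K$. Twisting $E$ or $F$ by an automorphism therefore gives an isomorphic $K$-type and does not enlarge the image.
\end{exm}

\end{document}
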